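\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\;}
\allowdisplaybreaks

\begin{document}

\title[Positive solutions of saturated Schr\"odinger systems]{The exact existence range and the uniqueness of positive solutions for saturated nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, all parameters for which the system
\[
-\Delta u+\lambda_1u=\frac{\alpha u(\alpha u^2+\beta v^2)}{1+s(\alpha u^2+\beta v^2)},\qquad
-\Delta v+\lambda_2v=\frac{\beta v(\alpha u^2+\beta v^2)}{1+s(\alpha u^2+\beta v^2)}\qquad\text{in }\R^n
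\]
has a positive solution. The values of $s$ in question form an open interval, possibly empty. For $\lambda_1\neq\lambda_2$ its nonzero endpoints are bifurcation points on the two semitrivial branches, and one continuum of positive solutions covers it. We prove that the positive solution is then unique if $n\le2$, and that uniqueness fails for suitable parameters in every dimension $n\ge3$. This sharpens the bifurcation theorem of Mandel and answers several of his questions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\begin{aligned}
-\Delta u+\lambda_1u&=\frac{\alpha u(\alpha u^2+\beta v^2)}{1+s(\alpha u^2+\beta v^2)}\qquad\text{in }\R^n,\\
-\Delta v+\lambda_2v&=\frac{\beta v(\alpha u^2+\beta v^2)}{1+s(\alpha u^2+\beta v^2)}\qquad\text{in }\R^n,
\end{aligned}
\end{equation}
with $\alpha,\beta,\lambda_1,\lambda_2,s>0$, which Maia, Montefusco and Pellacci \cite{MMP} studied as a model for two pulses in a saturable optical medium. By a solution we mean a critical point in $H^1(\R^n)\times H^1(\R^n)$ of
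\[
I_s(u,v)=\frac12\big(\|u\|_{\lambda_1}^2+\|v\|_{\lambda_2}^2\big)-\frac1{2s^2}\int_{\R^n}G\big(s(\alpha u^2+\beta v^2)\big),
\]
where $G(z)=z-\ln(1+z)$ and $\|u\|_\lambda^2=\int|\nabla u|^2+\lambda u^2$. It is called positive if $u,v>0$, and fully nontrivial if $u,v\neq0$.

The two scalar equations contained in \eqref{sys} have unique positive radial solutions $u_s,v_s$ for $s<\alpha/\lambda_1$ and $s<\beta/\lambda_2$ respectively. They form the semitrivial branches
\[
\mathcal T_1=\{(0,v_s,s):0<s<\beta/\lambda_2\},\qquad \mathcal T_2=\{(u_s,0,s):0<s<\alpha/\lambda_1\}.
\]
Let $\mu_0(s)>\mu_1(s)>\dots$ be the eigenvalues of the first, and $\nu_0(s)$ the largest eigenvalue of the second, of the operators
\[
\phi\mapsto(-\Delta+\lambda_2)^{-1}\Big(\frac{\alpha\beta u_s^2}{1+s\alpha u_s^2}\phi\Big),\qquad
\phi\mapsto(-\Delta+\lambda_1)^{-1}\Big(\frac{\alpha\beta v_s^2}{1+s\beta v_s^2}\phi\Big)
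\]
on the space $H^1_r(\R^n)$ of radial functions.

Mandel \cite{Man} proved that the ground states of \eqref{sys} are semitrivial unless $\alpha=\beta$ and $\lambda_1=\lambda_2$, and he obtained fully nontrivial solutions by bifurcation. His Theorem~2 assumes $n\le3$, $\lambda_2/\lambda_1<\beta/\alpha$ and $\mu_{k_0}(0^+)<1$. It yields, for each $k\ge k_0$, a continuum emanating from $\mathcal T_2$ which contains $(0,k)$-nodal solutions, that is, radial solutions for which $u$ has no zero and $v$ has $k$ zeros in $r=|x|>0$. For $k_0=0$ this gives positive solutions near one bifurcation point, and all positive solutions satisfy $s<\frac{\alpha-\beta}{\lambda_1-\lambda_2}$. The set of those $s$ for which positive solutions exist remained unknown. Among other things, Section~5 of \cite{Man} asks whether the positive branch reaches $\mathcal T_1$, whether the $\mu_k$ are monotone, and what happens if $\alpha\lambda_2=\beta\lambda_1$ or $n\ge4$.

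Our first result is a complete existence theory for positive solutions. If $\lambda_1=\lambda_2$, then a positive solution exists only for $\alpha=\beta$ and $s<\alpha/\lambda_1$, and it is a translate of $(\cos(\theta)u_s,\sin(\theta)u_s)$, see \cite{MMP}. By symmetry we may therefore assume $\lambda_1>\lambda_2$. For $n\le3$ let $\zeta$ be the positive radial solution of $-\Delta\zeta+\zeta=\zeta^3$. For $\omega>0$ put
\[
\Lambda_n(\omega)=\min_{\phi\ne0}\frac{\|\phi\|_\omega^2}{\int\zeta^2\phi^2}\quad(n\le3),\qquad\qquad\Lambda_n(\omega)=1\quad(n\ge4).
\]

\begin{thm}\label{T1}
Let $n\in\N$ and $\omega:=\lambda_2/\lambda_1<1$.
\begin{itemize}
\item[(i)] The function $\mu_0$ increases strictly from $\frac{\beta}{\alpha\Lambda_n(\omega)}$ to $\frac{\beta}{\alpha\omega}$ on $(0,\alpha/\lambda_1)$. The function $\nu_0$ decreases strictly from $\frac{\alpha}{\beta\Lambda_n(1/\omega)}$ to $\frac{\alpha\omega}{\beta}$ on $(0,\beta/\lambda_2)$.
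\item[(ii)] The system \eqref{sys} has a positive solution for some $s>0$ if and only if
\begin{equation}\label{cond}
\omega<\frac\beta\alpha<\Lambda_n(\omega).
\end{equation}
\item[(iii)] Assume \eqref{cond}. Define $s_+$ by $\mu_0(s_+)=1$. Define $s_-$ by $\nu_0(s_-)=1$ if $\beta/\alpha<1/\Lambda_n(1/\omega)$, and set $s_-=0$ otherwise. Then $s_-<s_+$, and \eqref{sys} has a positive solution if and only if $s_-<s<s_+$.
\item[(iv)] Assume \eqref{cond}. The closure of the set of positive radial solutions contains a connected set $\mathcal C_0$ which emanates from $\mathcal T_2$ at $s_+$ and contains a positive solution for every $s\in(s_-,s_+)$. It meets $\mathcal T_1$ if and only if $s_->0$.
\end{itemize}
\end{thm}

It is natural to ask whether the solution in (iii) is unique. The next two theorems show that this holds for all parameters exactly when $n\le2$.

\begin{thm}\label{T2}
Let $n\in\{1,2\}$ and $\lambda_1\ne\lambda_2$. Then \eqref{sys} has at most one positive solution up to translations. In particular, under \eqref{cond}, the set $\mathcal C_0$ is a continuous curve parametrized by $s$ which contains all positive radial solutions.
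\end{thm}

\begin{thm}\label{T3}
For every $n\ge3$ there are $\lambda_1>\lambda_2$ and $\alpha,\beta,s>0$ such that \eqref{sys} has two different positive radial solutions, both of which minimize $I_s$ among all fully nontrivial solutions.
\end{thm}

For completeness we also remove the restriction on $n$ from Mandel's result on sign-changing solutions. This needs little beyond his argument. Since $\mu_k(s)\to0$ as $k\to\infty$, a number $k_0$ as below always exists.

\begin{thm}\label{T4}
Let $n\in\N$, $\lambda_2/\lambda_1<\beta/\alpha$ and $\inf_s\mu_{k_0}(s)<1$. Then there are $s_{k_0}<s_{k_0+1}<\dots$, tending to $\alpha/\lambda_1$, such that a continuum containing $(0,k)$-nodal solutions bifurcates from $\mathcal T_2$ at $s_k$ for every $k\ge k_0$.
\end{thm}

For $n=1$ and $n\ge4$ the conditions in Theorem~\ref{T1} are explicit. In particular, the sufficient condition of \cite[Corollary~2]{Man} for $k_0=0$ is also necessary.

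\begin{cor}\label{C1}
Let $\omega=\lambda_2/\lambda_1<1$. If $n=1$, then positive solutions exist for some $s$ if and only if $\omega<\frac\beta\alpha<\frac12\sqrt\omega(1+\sqrt\omega)$, and $\mathcal C_0$ meets $\mathcal T_1$ if and only if moreover $\frac\beta\alpha<\frac{2\omega}{1+\sqrt\omega}$. If $n\ge4$, then they exist for some $s$ if and only if $\omega<\frac\beta\alpha<1$, and $\mathcal C_0$ always meets $\mathcal T_1$.
\end{cor}

Nonexistence and uniqueness for a related saturable system were studied by Cao, Xu, Wang and Zhang \cite{CXWZ}. Much more attention has been paid to the cubic system
\begin{equation}\label{cubic}
-\Delta u+\lambda_1u=\kappa_1u^3+\kappa uv^2,\qquad-\Delta v+\lambda_2v=\kappa_2v^3+\kappa u^2v\qquad\text{in }\R^n.
\end{equation}
There the optimal existence range for $\lambda_1\neq\lambda_2$ is known as Sirakov's problem, see \cite{WZZ}. For $\lambda_1=\lambda_2$ the uniqueness question was settled by Wei and Yao \cite{WY} and by Chen, Liu, Wei and Yang \cite{CLWY}. For $\lambda_1\ne\lambda_2$ the uniqueness results known to us are perturbative: they require a small coupling \cite{Iko} or an extreme ratio of the frequencies \cite{BZZ}. The proof of Theorem~\ref{T2} also gives the following.

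\begin{cor}\label{C2}
Let $n\in\{1,2\}$, $\lambda_1,\lambda_2,\kappa_1,\kappa_2>0$ and $0<\kappa<\sqrt{\kappa_1\kappa_2}$. Then \eqref{cubic} has at most one positive solution in $H^1(\R^n)\times H^1(\R^n)$ up to translations.
\end{cor}

Let us comment on the methods. Theorem~\ref{T1} rests on a comparison principle for the logarithmic derivatives $-u'/u$, which we prove by a sweeping argument with dilations. These quantities have long been used for scalar uniqueness problems, from Kwong \cite{Kwo} to Song and Zou \cite{SZ}, and our structural assumption is related to that of Serrin and Tang \cite{ST}. Existence comes from optimizing a potential under eigenvalue constraints, in the spirit of Keller \cite{Kel}. For Theorem~\ref{T2} we use the height functions introduced by Delgadino, Yan and Yao \cite{DYY}. They were applied to nonlocal energies by Delgadino and Vaughan \cite{DV}, and to the kinetic energy of scalar fractional Schr\"odinger equations on the line by Jiang, Zeng and Zhou \cite{JZZ}. What we add is an inequality for the Dirichlet integral that holds for $n\le2$, and one for the coupling of two components. Theorem~\ref{T3} is proved by showing that the minimizer jumps along a suitable path of parameters.

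Throughout, $B_r$ is the ball of radius $r$ about the origin, a prime on a radial function denotes $d/dr$, and $c,C$ are positive constants. Continua are taken in $X\times X\times(0,\infty)$, where $X$ is the space of exponentially decaying radial functions defined in the Appendix.

\section{Proof of Theorem \ref{T1}}

We put $a=\alpha/s$, $b=\beta/s$, $U=\sqrt{s\alpha}\,u$, $V=\sqrt{s\beta}\,v$ and $H(z)=G'(z)=z/(1+z)$. Then \eqref{sys} becomes
\begin{equation}\label{S}
-\Delta U+\lambda_1U=ahU,\quad-\Delta V+\lambda_2V=bhV,\qquad h=H(\rho),\quad\rho=U^2+V^2.
\end{equation}
Solutions are smooth and decay exponentially, and a nonnegative component is either positive or zero. Since $h<1$, positive solutions require $\lambda_1<a$ and $\lambda_2<b$. We assume this whenever both equations are considered. The system is cooperative and fully coupled on positive functions. By the moving plane method, the nonzero components of a nonnegative solution are therefore radial about a common point and have negative radial derivative, see Busca and Sirakov \cite{BuS}. (The argument treats one direction at a time and applies equally for $n=1$, compare \cite{Iko}.) We take this point as the origin.

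For positive radial functions we write $P_u=-u'/u$ and $W_u=-\Delta u/u$, so that
\begin{equation}\label{ric}
W_u=P_u'+\frac{n-1}rP_u-P_u^2,\qquad\big(r^{n-1}u\tilde u\,(P_u-P_{\tilde u})\big)'=r^{n-1}u\tilde u\,(W_u-W_{\tilde u}).
\end{equation}
A \emph{profile of frequency} $\lambda>0$ is a smooth positive $u\in H^1_r(\R^n)$ such that $W_u$ decreases strictly to $-\lambda$. By elementary ODE arguments a profile satisfies $W_u(0)>0$ and $P_u>0$ on $(0,\infty)$, as well as $P_u(r)/r\to W_u(0)/n$ as $r\to0$ and $P_u(r)\to\sqrt\lambda$ as $r\to\infty$. The nonzero components of nonnegative solutions of \eqref{S} are profiles.

\begin{prop}\label{Pcomp}
Let $\Gamma:\R\to\R$ be concave with $\Gamma(0)>0$. Let $u,\tilde u$ be profiles of the same frequency such that
\[
-W_u'\le P_u\,\Gamma(W_u),\qquad-W_{\tilde u}'\ge P_{\tilde u}\,\Gamma(W_{\tilde u})\qquad\text{on }(0,\infty).
\]
Then $P_u\le P_{\tilde u}$.
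\end{prop}

\begin{proof}
Write $P=P_u$ and $W=W_u$. For $t\ge1$ let $P_t(r)=tP_{\tilde u}(tr)$ and $W_t(r)=t^2W_{\tilde u}(tr)$ be the quantities belonging to $\tilde u(t\,\cdot)$. By concavity,
\begin{equation}\label{dil}
-W_t'\ge P_t\,t^2\Gamma(t^{-2}W_t)\ge P_t\big(\Gamma(W_t)+(t^2-1)\Gamma(0)\big).
\end{equation}
The quotient $P_t(r)/P(r)$ extends continuously to $(t,r)\in[1,\infty)\times[0,\infty]$. Its value at $r=\infty$ is $t$, and its minimum over $r$ exceeds $1$ for large $t$. If the claim is false, there is thus $t>1$ for which this minimum equals $1$ and is attained at some $r_0\in[0,\infty)$. Put $d=P_t-P\ge0$.

If $r_0>0$, then $d=d'=0\le d''$ at $r_0$. By \eqref{ric} we have $W_t=W$ and $(W_t-W)'=d''\ge0$ at $r_0$. But \eqref{dil} gives $(W_t-W)'\le-(t^2-1)\Gamma(0)P<0$ there.

If $r_0=0$, then $W_t(0)=W(0)$, and \eqref{dil} gives $(W_t-W)'\le-\big((t^2-1)\Gamma(0)+o(1)\big)P$ as $r\to0$. Hence $W_t<W$ for small $r>0$, and the second identity in \eqref{ric} yields $d<0$ for these $r$. Both cases are impossible.
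\end{proof}

For bounded $K\in L^2(\R^n)\setminus\{0\}$ with $K\ge0$ we set
\[
\mu(K,\lambda)=\max_{\phi\in H^1(\R^n)\setminus\{0\}}\frac{\int K\phi^2}{\|\phi\|_\lambda^2}.
\]
The maximizers are the multiples of a positive function $\phi$ with $W_\phi=K/\mu(K,\lambda)-\lambda$, and every positive eigenfunction is a maximizer. The next result transfers an ordering of logarithmic derivatives at one frequency to an ordering of eigenvalues at all other frequencies.

\begin{prop}\label{Ptrans}
Let $K\ne\tilde K$ be as above, and also smooth, radial and strictly decreasing.
\begin{itemize}
\item[(i)] If $\lambda>\lambda'$, then the maximizers $u$ for $\mu(K,\lambda)$ and $\phi$ for $\mu(K,\lambda')$ satisfy $P_u>P_\phi$ on $(0,\infty)$.
\item[(ii)] Suppose that $\mu(K,\lambda)=\mu(\tilde K,\lambda)=1$ and that the maximizers satisfy $P_u\ge P_{\tilde u}$. Then $\mu(K,\lambda')<\mu(\tilde K,\lambda')$ for $\lambda'<\lambda$, and $\mu(K,\lambda')>\mu(\tilde K,\lambda')$ for $\lambda'>\lambda$.
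\end{itemize}
\end{prop}

\begin{proof}
(i) Since $\mu(K,\lambda)<\mu(K,\lambda')$, the function $W_u-W_\phi$ decreases strictly. The function $r^{n-1}u\phi(P_u-P_\phi)$ vanishes at $0$ and at $\infty$, so by \eqref{ric} it is positive in between.

(ii) Let $\phi,\tilde\phi$ be the maximizers at $\lambda'$. Testing their equations against each other gives
\[
\frac{\mu(K,\lambda')}{\mu(\tilde K,\lambda')}=\frac{\int K\phi\tilde\phi}{\int\tilde K\phi\tilde\phi}.
\]
Since $K-\tilde K=W_u-W_{\tilde u}$, we obtain from \eqref{ric} and an integration by parts
\[
\int_0^\infty(K-\tilde K)\phi\tilde\phi\,r^{n-1}dr=-\int_0^\infty r^{n-1}u\tilde u\,(P_u-P_{\tilde u})\Big(\frac{\phi\tilde\phi}{u\tilde u}\Big)'dr .
\]
Here $P_u\not\equiv P_{\tilde u}$ because $K\ne\tilde K$. By (i), the last derivative is positive if $\lambda'<\lambda$ and negative if $\lambda'>\lambda$.
\end{proof}

We shall apply Proposition~\ref{Pcomp} to the concave functions
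\[
\Gamma_{a,\lambda}(W)=2(W+\lambda)-\tfrac2a(W+\lambda)^2,\qquad0<\lambda<a.
\]
They satisfy $\Gamma_{a,\lambda}(0)>0$ and $\Gamma_{a,\lambda}(ah-\lambda)=2ah(1-h)$. Since $\rho H'(\rho)=h(1-h)$, a positive solution of \eqref{S} satisfies
\begin{equation}\label{Wprime}
-W_U'=\bar P\,\Gamma_{a,\lambda_1}(W_U),\quad-W_V'=\bar P\,\Gamma_{b,\lambda_2}(W_V),\qquad\bar P=\frac{U^2P_U+V^2P_V}{U^2+V^2}.
\end{equation}
Likewise, a positive solution of $-\Delta w+\lambda w=aH(w^2)w$ satisfies $-W_w'=P_w\Gamma_{a,\lambda}(W_w)$. Proposition~\ref{Pcomp} shows that two such solutions have the same $P_w$. Hence they have the same $W_w$, and so they coincide. We denote this solution by $w_{a,\lambda}$. Its existence is also recovered below. We abbreviate
\[
w_1=w_{a,\lambda_1},\quad w_2=w_{b,\lambda_2},\quad h_i=H(w_i^2),\qquad\text{so that}\quad\mu_0=\mu(bh_1,\lambda_2),\quad\nu_0=\mu(ah_2,\lambda_1).
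\]

Next we introduce a minimization problem for the potential. For measurable $h$ with $0\le h<1$ let
\[
\cG(h)=\int_{\R^n}G^*(h),\qquad G^*(h)=-h-\ln(1-h)=\sum_{j\ge2}\frac{h^j}j .
\]
The derivative of $G^*$ is the inverse function of $H$, and $(G^*)''\ge1$. We call $h$ \emph{admissible} if $\cG(h)<\infty$, $\mu(ah,\lambda_1)\ge1$ and $\mu(bh,\lambda_2)\ge1$. Let $m$ be the infimum of $\cG$ over all admissible $h$. A nonnegative radial solution of \eqref{S} is called \emph{minimal} if its potential $h$ is admissible and $\cG(h)=m$. Testing \eqref{S} with $(U,V)$ shows that every fully nontrivial solution has an admissible potential and satisfies $2s^2I_s=\cG(h)$. Hence a positive minimal solution minimizes $I_s$ among all fully nontrivial solutions.

\begin{prop}\label{Pmin}
The infimum $m$ is attained, and every radially nonincreasing minimizer is the potential of a minimal solution. Moreover, $m$ is upper semicontinuous in the parameters.
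\end{prop}

\begin{proof}
A constant close to $1$ on a large ball, extended by zero, is admissible. By the Hardy--Littlewood and P\'olya--Szeg\H o inequalities there is a minimizing sequence of radially nonincreasing functions. It is bounded by $\min\{1,Cr^{-n/2}\}$. By Helly's theorem a subsequence converges almost everywhere, hence in $L^q$ for all $2<q<\infty$. Since $\mu(\cdot,\lambda)$ is continuous on $L^q$ for large $q$, Fatou's lemma shows that the limit is a minimizer.

Let $h$ be any radially nonincreasing minimizer. For $0<t<1$ the function $h+t(1-h)1_{B_1}$ satisfies both constraints strictly, and its cost exceeds $m$ by at most $-|B_1|\ln(1-t)$. This gives the semicontinuity.

Let $\phi_1,\phi_2>0$ be maximizers for $\mu(ah,\lambda_1)$ and $\mu(bh,\lambda_2)$. The linear constraints
\[
a\int\tilde h\phi_1^2\ge\|\phi_1\|_{\lambda_1}^2,\qquad b\int\tilde h\phi_2^2\ge\|\phi_2\|_{\lambda_2}^2
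\]
imply that $\tilde h$ is admissible. They hold for $h$, and strictly for the perturbation above. By the Kuhn--Tucker theorem for convex problems there are $t_1,t_2\ge0$ such that $h$ minimizes $\int G^*(\tilde h)-\tilde h(t_1\phi_1^2+t_2\phi_2^2)$ without constraints, and $t_i=0$ unless the $i$-th constraint is an equality for $h$. Thus $h=H(t_1\phi_1^2+t_2\phi_2^2)$, and $(\sqrt{t_1}\phi_1,\sqrt{t_2}\phi_2)$ solves \eqref{S}.
\end{proof}

Taking $(b,\lambda_2)=(a,\lambda_1)$, we see that $w_{a,\lambda}$ exists and that $H(w_{a,\lambda}^2)$ is the only radially nonincreasing minimizer of
\[
J(a,\lambda)=\min\{\cG(h):\mu(ah,\lambda)\ge1\}.
\]
We write $J_1=J(a,\lambda_1)$ and $J_2=J(b,\lambda_2)$. Since $\max\{h_1,h_2\}$ is admissible,
\begin{equation}\label{sub}
\max\{J_1,J_2\}\le m\le J_1+J_2.
\end{equation}

\begin{prop}\label{Pcrit}
Let $(a,\lambda_1)\ne(b,\lambda_2)$.
\begin{itemize}
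\item[(i)] At least one of the numbers $\mu_0,\nu_0$ is less than $1$.
\item[(ii)] A positive solution of \eqref{S} exists if and only if $\mu_0<1$ and $\nu_0<1$. In this case all minimal solutions are positive. Otherwise there is only one minimal solution.
\item[(iii)] If $\lambda_1>\lambda_2$, then every positive radial solution satisfies $U,V\le w_1(0)\,w_2/w_2(0)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) If $\mu_0,\nu_0\ge1$, then $J_2\le\cG(h_1)=J_1$ and $J_1\le\cG(h_2)=J_2$. So $h_1=h_2$ by uniqueness of the minimizers. Then $w_1=w_2$ and $(a-b)h_1\equiv\lambda_1-\lambda_2$, contrary to our assumption.

(ii), (iii) The potentials of $(w_1,0)$ and $(0,w_2)$ are admissible exactly when $\mu_0\ge1$ and $\nu_0\ge1$ respectively. Hence, if $\mu_0,\nu_0<1$, all minimal solutions are positive.

Conversely, let $(U,V)$ be positive. Then $\mu(h,\lambda_1)=1/a$ and $\mu(h,\lambda_2)=1/b$. So $\lambda_1\ne\lambda_2$, and we may assume $\lambda_1>\lambda_2$. Proposition~\ref{Ptrans}(i) gives $P_V<\bar P<P_U$. From \eqref{Wprime} and Proposition~\ref{Pcomp} we obtain
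\begin{equation}\label{chain}
P_{w_2}\le P_V<P_U\le P_{w_1}.
\end{equation}
Moreover $h\ne h_1,h_2$, since otherwise $U$ and $V$ would be proportional. We apply Proposition~\ref{Ptrans}(ii) to $(K,\tilde K)=(ah_1,ah)$ at the frequency $\lambda_1$, and to $(K,\tilde K)=(bh,bh_2)$ at the frequency $\lambda_2$. This gives
\[
\mu_0=\mu(bh_1,\lambda_2)<\mu(bh,\lambda_2)=1,\qquad\nu_0=\mu(ah_2,\lambda_1)<\mu(ah,\lambda_1)=1.
\]
The last statement of (ii) now follows from (i). Finally, \eqref{chain} implies $W_U(0)\le W_{w_1}(0)$, that is, $\rho(0)\le w_1(0)^2$. Integrating \eqref{chain} gives (iii).
\end{proof}

\begin{prop}\label{Plim}
For all $k\in\N_0$ and all $\lambda_1,\lambda_2>0$, with $\omega=\lambda_2/\lambda_1$, we have
\[
\lim_{s\to\alpha/\lambda_1}\mu_k(s)=\frac\beta{\alpha\omega},\qquad\lim_{s\to0}\mu_0(s)=\frac\beta{\alpha\Lambda_n(\omega)}.
\]
\end{prop}

\begin{proof}
For $n\le3$ this is \cite[Proposition~6]{Man}. (The standing assumption $\omega<\beta/\alpha$ made there is immaterial, as $\mu_k$ is linear in $\beta$.) Let $n\ge4$.

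As $a\to\lambda_1$, the inequality $ah_1(0)>\lambda_1$ forces $w_1(0)\to\infty$. Also $-\Delta w_1\le(a-\lambda_1)w_1(0)$ gives $w_1(r)\ge w_1(0)(1-(a-\lambda_1)r^2/2n)$. So $h_1\to1$ locally uniformly. The first limit now follows from $h_1<1$ and the min-max principle, applied to dilations of a fixed $(k+1)$-dimensional space of test functions.

For the second limit let $\sigma=\lambda_1/a\to0$, $h_\sigma=H(w_{1,\sigma}^2)$ and $f_\sigma(\omega)=1/\mu(h_\sigma,\omega\sigma)$. By scaling, $\mu_0=\beta/(\alpha f_\sigma(\omega))$, so we must show $f_\sigma(\omega)\to1$. The function $f_\sigma$ is concave and increasing, with $f_\sigma(1)=1$. It therefore suffices to consider $\omega<1$. Since $\mu(f_\sigma(\omega)h_\sigma,\omega\sigma)=1$, we have
\[
J(1,\omega\sigma)\le\cG(f_\sigma(\omega)h_\sigma)\le f_\sigma(\omega)^2J(1,\sigma).
\]
Now $J(1,\cdot)$ is nondecreasing. It is bounded away from zero, because $\mu(h,\sigma)\ge1$ implies $c\le\int h^{n/2}\le2\cG(h)$ by Sobolev's inequality and $n\ge4$. Hence $J(1,\omega\sigma)/J(1,\sigma)\to1$.
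\end{proof}

\noindent{\it Proof of Theorem \ref{T1}.}

\step{1st step: Monotonicity.} Let $a>\tilde a>\lambda$, $w=w_{a,\lambda}$ and $\tilde w=w_{\tilde a,\lambda}$. Since $\Gamma_{\tilde a,\lambda}<\Gamma_{a,\lambda}$ on $(-\lambda,\infty)$, Proposition~\ref{Pcomp} gives $P_{\tilde w}\le P_w$, and the potentials $aH(w^2)$ and $\tilde aH(\tilde w^2)$ differ. By Proposition~\ref{Ptrans}(ii), the number $\mu(aH(w_{a,\lambda}^2),\lambda')$ decreases strictly in $a$ if $\lambda'<\lambda$ and increases strictly if $\lambda'>\lambda$. We have $\mu_0=\frac\beta\alpha\mu(ah_1,\lambda_2)$ and $\nu_0=\frac\alpha\beta\mu(bh_2,\lambda_1)$, and both functions are continuous by Lemma~\ref{LA}. So (i) follows from Proposition~\ref{Plim} and its counterpart for $\mathcal T_1$.

\step{2nd step: The existence range.} If $\beta/\alpha\le\omega$, then $\nu_0>1$ for all $s$. If $\beta/\alpha\ge\Lambda_n(\omega)$, then $\mu_0>1$ for all $s$. In these cases Proposition~\ref{Pcrit}(ii) excludes positive solutions. Under \eqref{cond} we have $s_+<\alpha/\lambda_1<\beta/\lambda_2$, $\{\mu_0<1\}=(0,s_+)$ and $\{\nu_0<1\}=(s_-,\beta/\lambda_2)$. Proposition~\ref{Pcrit}(i) gives $\nu_0(s_+)<1$, that is, $s_-<s_+$. Now (ii) and (iii) follow from Proposition~\ref{Pcrit}(ii).

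\step{3rd step: The continuum.} Let $\mathcal P$ be the closure in $X\times X\times(0,\infty)$ of the set of positive radial solutions. By Proposition~\ref{Pcrit}(iii) and Lemma~\ref{LA}, the set $\mathcal P\cap\{s\ge\eps\}$ is compact for each $\eps>0$. On $\mathcal P$ we have $\mu(ah,\lambda_1)=\mu(bh,\lambda_2)=1$. So its only possible points which are not positive solutions are $p_+=(u_{s_+},0,s_+)$ and, if $s_->0$, $p_-=(0,v_{s_-},s_-)$.

By Lemma~\ref{LA}(iv) we have $p_+\in\mathcal P$. Let $\mathcal C_0$ be its component in $\mathcal P$. Suppose that $\mathcal C_0$ is compact and does not contain $p_-$. As $\mathcal P$ is locally compact, $\mathcal C_0$ lies in a compact set which is open in $\mathcal P$ and does not contain $p_-$. By Lemma~\ref{LA}(iii), the union of this set and its image under $v\mapsto-v$ is open and closed in the set $\mathcal S$ of that lemma. This union is compact and meets $\mathcal T_2$ only in $p_+$, which contradicts Lemma~\ref{LA}(iv). Hence $\mathcal C_0$ contains $p_-$ or has points with arbitrarily small $s$. The first case is the only possible one if $s_->0$, and the second if $s_-=0$. This proves (iv).\qed

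\section{Proof of Theorem \ref{T2}}

We show that a positive solution minimizes the energy among pairs of profiles whose components have the same $L^2$-norms. For a profile $u$ let
\[
q_u(r)=\int_{\R^n}\big(u(x)^2-u(r)^2\big)_+dx,\qquad\text{so that}\quad q_u'=-|B_r|\,(u^2)'.
\]
This is a diffeomorphism of $(0,\infty)$ onto $(0,\|u\|_2^2)$. Up to orientation, $u^2\circ q_u^{-1}$ is the height function of $u^2$ in the sense of \cite{DYY}. If $\tilde u$ is a second profile with $\|\tilde u\|_2=\|u\|_2$, we put
\[
\varphi_u=q_{\tilde u}^{-1}\circ q_u,\qquad D_u=\tilde u(\varphi_u)^2-u^2.
\]

\begin{prop}\label{Pkin}
Let $n\in\{1,2\}$. Let $u,\tilde u$ be profiles with the same frequency and the same $L^2$-norm, and let $r^nW_u'$ be integrable on $(0,\infty)$. Then
\[
\|\nabla\tilde u\|_2^2-\|\nabla u\|_2^2\ge\int_0^\infty|B_r|\,|W_u'|\,D_u\,dr,
\]
with equality only if $\tilde u=u$.
\end{prop}

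\begin{proof}
We drop the index $u$ and define the positive functions
\[
y=\Big(\frac r\varphi\Big)^n,\qquad\xi=\frac{\tilde u(\varphi)^2}{u^2},\qquad\eta=y-\frac rny'=y\,\frac{r\varphi'}\varphi .
\]
Differentiating $q_{\tilde u}(\varphi)=q_u$ gives $(\tilde u(\varphi)^2)'=y\,(u^2)'$. Hence $D'=2(y-1)uu'$ and
\[
\tilde u'(\varphi)^2\varphi^{n-1}\varphi'=r^{n-1}u'^2\,\frac{y^p}{\xi\eta},\qquad p=2+\frac2n.
\]
The restriction $n\le2$ enters through $p\in\{3,4\}$. The inequality of arithmetic and geometric means, applied to $y^p/(\xi\eta)$, $\xi$, $\eta$ and $p-3$ ones, gives
\begin{equation}\label{amgm}
\frac{y^p}{\xi\eta}-1\ge p(y-1)-(\xi-1)-(\eta-1)=\Big(1+\frac2n\Big)(y-1)+\frac rny'-(\xi-1).
\end{equation}
Let
\[
Z=\frac1nr^nu'^2(y-1)+D\Big(\frac1nr^nW-r^{n-1}P\Big).
\]
We use $(r^nu'^2)'=(2-n)r^{n-1}u'^2-2r^nWuu'$, $(r^{n-1}P)'=r^{n-1}(P^2+W)$ and $DP^2=(\xi-1)u'^2$ to find
\[
Z'=r^{n-1}u'^2\Big[\Big(1+\frac2n\Big)(y-1)+\frac rny'-(\xi-1)\Big]+\frac1nr^nW'D.
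\]
Together with \eqref{amgm} this shows
\[
\tilde u'(\varphi)^2\varphi^{n-1}\varphi'-r^{n-1}u'^2\ge Z'+\frac1nr^n|W'|D.
\]
We integrate over $(0,\infty)$ and multiply by $n|B_1|$. The asserted inequality follows once we know that $Z$ vanishes at both ends.

As $r\to0$, both $q_u$ and $q_{\tilde u}$ are asymptotic to positive multiples of $r^{n+2}$. So $y$ is bounded and $Z\to0$. For large $r$ we have $\varphi\ge1$, hence $y\le r^n$ and
\[
|B_1|\,\tilde u(\varphi)^2\le\|\tilde u\|_2^2-q_{\tilde u}(\varphi)=\int_{\R^n}\min\{u(x)^2,u(r)^2\}\,dx.
\]
The right-hand side decays exponentially, and so does $Z$.

Equality forces $\xi=\eta=y$ in \eqref{amgm}. Then $y$ is constant and $\tilde u=y^{1/2}u(y^{1/n}\cdot)$. Since the frequencies agree, $y=1$.
\end{proof}

\begin{prop}\label{Ppot}
Let $U,V,\tilde U,\tilde V$ be profiles with $\|\tilde U\|_2=\|U\|_2$ and $\|\tilde V\|_2=\|V\|_2$. Let $c_1,c_2\ge0$, $\rho=c_1U^2+c_2V^2$ and $\tilde\rho=c_1\tilde U^2+c_2\tilde V^2$. If $F=G$ or $F(z)=z^2/2$, then
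\[
\int_{\R^n}F(\tilde\rho)-\int_{\R^n}F(\rho)\le\int_0^\infty|B_r|\,\big|(F'(\rho))'\big|\,(c_1D_U+c_2D_V)\,dr.
\]
\end{prop}

\begin{proof}
We may assume $\rho\ne0$. As $U$ and $V$ both decrease, $q:=c_1q_U+c_2q_V$ satisfies $q(r)=\int(\rho-\rho(r))_+$ and $q'=|B_r||\rho'|$. Define $\ell(r)$ by $\int(\tilde\rho-\ell(r))_+=q(r)$. We have $\int F(\tilde\rho)=\int_0^\infty F'(t)\,|\{\tilde\rho>t\}|\,dt$, and $-|\{\tilde\rho>t\}|$ is the derivative of $\int(\tilde\rho-t)_+$ with respect to $t$. The same holds for $\rho$. Therefore
\[
\int_{\R^n}F(\tilde\rho)=\int_0^\infty F'(\ell)\,q'\,dr,\qquad\int_{\R^n}F(\rho)=\int_0^\infty F'(\rho)\,q'\,dr.
\]
For the level $t=c_1\tilde U(\varphi_U(r))^2+c_2\tilde V(\varphi_V(r))^2$, subadditivity of the positive part gives
\[
\int(\tilde\rho-t)_+\le c_1q_U(r)+c_2q_V(r)=q(r).
\]
Hence $\ell\le t=\rho+c_1D_U+c_2D_V$. Since $F'$ is increasing and concave, we conclude that $F'(\ell)-F'(\rho)\le F''(\rho)(c_1D_U+c_2D_V)$. Multiplying by $q'$ and integrating finishes the proof.
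\end{proof}

\noindent{\it Proof of Theorem \ref{T2}.}\; Let
\[
\Phi(U,V)=\frac1a\|U\|_{\lambda_1}^2+\frac1b\|V\|_{\lambda_2}^2-\int_{\R^n}G(U^2+V^2)=2s^2I_s(u,v).
\]
Suppose that $(U,V)\ne(\tilde U,\tilde V)$ are positive radial solutions. Choose $t_1,t_2>0$ such that $\sqrt{t_1}\tilde U$ and $\sqrt{t_2}\tilde V$ have the same $L^2$-norms as $U$ and $V$. Since $|W_U'|/a=|W_V'|/b=|h'|$, the right-hand sides in Propositions~\ref{Pkin} and~\ref{Ppot} cancel. We obtain
\begin{equation}\label{in1}
\Phi(U,V)\le\Phi(\sqrt{t_1}\tilde U,\sqrt{t_2}\tilde V),
\end{equation}
with equality only if the two pairs coincide.

On the other hand, $\tilde U^2$ and $\tilde V^2$ are linearly independent because $\lambda_1\ne\lambda_2$, and $G$ is strictly convex. So the right-hand side of \eqref{in1} is strictly concave in $(t_1,t_2)$, and $(1,1)$ is a critical point. Hence
\begin{equation}\label{in2}
\Phi(\sqrt{t_1}\tilde U,\sqrt{t_2}\tilde V)\le\Phi(\tilde U,\tilde V),
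\end{equation}
with equality only if $t_1=t_2=1$. Thus $\Phi(U,V)<\Phi(\tilde U,\tilde V)$. Exchanging the two solutions gives a contradiction. The last statement of the theorem follows from the compactness of $\mathcal P\cap\{s\ge\eps\}$.\qed

\section{Proof of Theorem \ref{T3}}

In this section $s=a=1$, $\lambda_1<1$ and $\lambda_2<b<1$. A positive solution can then exist only if $\lambda_1>\lambda_2$, since $\mu(h,\lambda_1)=1<1/b=\mu(h,\lambda_2)$. We shall verify the hypotheses of the following criterion separately for $n=3$, $n\ge5$ and $n=4$.

\begin{prop}\label{Pjump}
Let one of the parameters range over a compact interval. Let $N$ be a continuous real function of this parameter and of $(U,V)\in X\times X$, and let $N_0\in\R$. Suppose that no minimal solution has $N=N_0$, but that there are minimal solutions with $N<N_0$ and with $N>N_0$. Then for some value of the parameter there are two different positive minimal solutions.
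\end{prop}

\begin{proof}
By Proposition~\ref{Pcrit}(iii), Lemma~\ref{LA} and the upper semicontinuity of $m$, the pairs consisting of a parameter and a minimal solution form a compact set. So the parameters having a minimal solution with $N<N_0$, and those having one with $N>N_0$, form two closed nonempty sets which cover the interval. These sets intersect. At a common point there are two minimal solutions, and they are positive by Proposition~\ref{Pcrit}(ii).
\end{proof}

The value $N_0$ will be excluded by means of a lower bound for the energy.

\begin{prop}\label{Pgap}
Let $(U,V)$ be a nonnegative radial solution.
\begin{itemize}
\item[(i)] If $V\ne0$, there is $t\ge1$ such that $\hat h=H(tV^2)$ satisfies $\mu(b\hat h,\lambda_2)\ge1$ and
\[
\cG(h)\ge\cG(\hat h)+\tfrac12\|h-\hat h\|_2^2\ge J_2+\tfrac12\|h-\hat h\|_2^2.
\]
The analogous statement holds for $U$ and $J_1$.
\item[(ii)] We have $V(r)\ge V(0)\big(1-bh(0)r^2/2n\big)$. In particular $V\ge V(0)/2$ for $r\le(bh(0))^{-1/2}$.
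\item[(iii)] If $U\neq0$, then $U'^2+W_UU^2\ge\frac12(1+\rho(0))^{-2}U^4$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Choose $t\ge1$ with $\int\hat hV^2=\int hV^2$. The test function $V$ shows $\mu(b\hat h,\lambda_2)\ge1$. Now integrate $G^*(h)\ge G^*(\hat h)+tV^2(h-\hat h)+\frac12(h-\hat h)^2$.

(ii) Integrate $-\Delta V\le bh(0)V(0)$.

(iii) We have $(U'^2+W_UU^2)'\le h'U^2\le(1+\rho(0))^{-2}(U^2)'U^2$. Integrate over $(r,\infty)$.
\end{proof}

For $n\ge4$ we also need a fact about the limit equations.

\begin{prop}\label{Plimit}
Let $f=H$ or $f(z)=z$, and let $\sigma,\gamma\in\R$. Let $u>0$ be a radially nonincreasing solution of $-\Delta u=(f(u^2)-\sigma)u$ with $u'^2+(f(u^2)-\sigma)u^2\ge cu^4$ and $f(u^2)-\gamma\in L^2(\R^n)$. Then $\gamma=0$, $u\in L^4(\R^n)$ and $\sigma\ge0$.
\end{prop}

\begin{proof}
If $u(\infty)>0$, then $f(u(\infty)^2)=\sigma$, since otherwise $\Delta u$ has a nonzero limit and $u$ is unbounded. As $u'\to0$ along a sequence, this contradicts the assumed inequality. So $u(\infty)=0$, which gives $\gamma=0$ and $u\in L^4$. If $\sigma<0$, then $u$ would oscillate by Sturm's theorem.
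\end{proof}

\noindent{\it Proof of Theorem \ref{T3}.}\; Below, $(U,V)$ always denotes a minimal solution and $h$ its potential. Admissibility implies $h(0)>\lambda_1$. Note also that $(0,w_2)$ is minimal if $\lambda_1=\lambda_2/b$, because then $\mu(h_2,\lambda_1)\ge\mu(bh_2,\lambda_2)=1$.

\step{The case $n=3$.} We take
\[
\lambda_1=\tfrac12,\qquad\lambda_2=\eps,\qquad b\in[b_0,b_1],\qquad N=\sup_{r>0}rV(r),\qquad N_0=\tfrac14 .
\]
Here $b_1<1$ is fixed with $\mu(b_1h_1,\frac14)\ge1$, the number $b_0$ is chosen below, and finally $\eps$ is taken small. At $b=b_1$ the solution $(w_1,0)$ is minimal and has $N=0$.

The potential $(\pi^2+1)\eps b^{-1}1_{B_{1/\sqrt\eps}}$ shows that $J_2\le C\sqrt\eps$, with $C$ depending on $b_0$. For small $\eps$, \eqref{sub} therefore gives $U\ne0$ and
\begin{equation}\label{n3}
\cG(h)\le J_1+C\sqrt\eps\le J_1+1.
\end{equation}
Since $h$ decreases, there is $R\ge8$, independent of $b_0$ and $\eps$, with $h\le\frac14$ on $[R,\infty)$. On this interval $P_U\ge\frac12$. Indeed, by \eqref{ric} we have $P_U'<0$ wherever $P_U<\frac12$, whereas $P_U\to1/\sqrt2$. So $U^2\le\frac13e^{R-r}$ there. Enlarging $R$, still independently of $b_0$ and $\eps$, we may assume $r^2U^2\le\frac1{16}$ on $[R,\infty)$.

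If $N\le\frac14$, it follows that $r^2h\le\frac18$ on $[R,\infty)$ and $r^2h\le R^2$ everywhere. Fix $b_0<b_1$ with $b_0R^2\le\frac14$. Hardy's inequality then gives $\mu(b_0h,\eps)<1$. Hence $N>\frac14$ at $b=b_0$.

It remains to exclude $N=\frac14$. In that case $\chi=rV$ satisfies $\chi''=(\eps-bh)\chi$ and attains its maximum $\frac14$ at some $r_0$. The function $(\chi'+\sqrt\eps\chi)e^{-\sqrt\eps r}$ decreases to $0$. So $\chi'\ge-\sqrt\eps\chi$, and $P_V\le\frac1r+\sqrt\eps\le\frac14$ on $[R,\infty)$.

If $r_0\le R$, this gives $\chi(R)\ge c$. If $r_0>R$, then $\chi''(r_0)\le0$ implies $r_0\le\eps^{-1/2}$. Moreover $z=r\chi'/\chi$ satisfies
\[
rz'=z-z^2+r^2(\eps-bh)\ge z-z^2-\tfrac18\qquad\text{on }[R,\infty).
\]
The right-hand side is positive at $z=\frac16$, and $z(r_0)=0$. So $z<\frac16$ on $[R,r_0]$, and $\chi(R)\ge\frac14(R/r_0)^{1/6}$. In both cases we obtain $V\ge c\,\eps^{1/12}$ on $[R,R+4]$.

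The quotient $\theta=V^2/U^2$ satisfies $\theta'/\theta=2(P_U-P_V)\ge\frac12$ on $[R,\infty)$. Given $t$, compare $t-1$ with $\theta(R+2)$. This shows that $|\theta-(t-1)|\ge\theta/3$ on one of the intervals $[R,R+1]$ and $[R+3,R+4]$. On that interval we have $|\rho-tU^2|\ge V^2/3\ge c\,\eps^{1/6}$ and $\rho\le\frac13$. Hence $\|h-H(tU^2)\|_2^2\ge c\,\eps^{1/3}$ for every $t\geq1$. For small $\eps$ this contradicts \eqref{n3} and Proposition~\ref{Pgap}(i).

\step{The case $n\ge5$.} We take
\[
\lambda_2=\frac b2,\qquad\lambda_1\in[\tfrac12,\ell],\qquad N=\frac{U(0)^2}{1+V(0)^2},\qquad N_0=\frac1{10}.
\]
The number $\ell<1$ is chosen below, and then $b$ is taken small. At $\lambda_1=\frac12$ the solution $(0,w_2)$ is minimal and has $N=0$. By scaling, $J_2=b^{-n/2}J(1,\frac12)$. For small $b$, \eqref{sub} therefore gives $V\ne0$ and
\begin{equation}\label{n5}
\cG(h)\le J_2+J(1,\ell)\le b^{-n/2}\big(J(1,\tfrac12)+1\big).
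\end{equation}
By Proposition~\ref{Pgap}(ii) we have $\cG(h)\ge b^{-n/2}|B_1|\,G^*(H(V(0)^2/4))$. So $V(0)\le M$, with $M$ independent of $\ell$. Fix $\ell>\max\{\frac12,H(\frac{11}{10}M^2+\frac1{10})\}$. Since $h(0)>\lambda_1$, we get $N>\frac1{10}$ at $\lambda_1=\ell$.

Suppose that there are minimal solutions with $N=\frac1{10}$ along a sequence $b\to0$. We pass to subsequences without comment. Then $\lambda_1$ converges. By Proposition~\ref{Pgap}(ii), $V$ converges locally uniformly to a constant $V_0$, and so does $\hat h=H(tV^2)$ to some constant. Also $U\to U_\infty$ in $C^2_{loc}$. By \eqref{n5} and Proposition~\ref{Pgap}(i), $\|h-\hat h\|_2$ is bounded. Put
\[
u(x)=(1+V_0^2)^{-1/2}\,U_\infty\big((1+V_0^2)^{1/2}x\big).
\]
We have $H(V_0^2+(1+V_0^2)z)=H(V_0^2)+H(z)/(1+V_0^2)$. By Fatou's lemma and Proposition~\ref{Pgap}(iii), $u$ thus satisfies the hypotheses of Proposition~\ref{Plimit} with $f=H$, and $u(0)^2=\frac1{10}$. Hence $u\in L^4$ and $\sigma\ge0$.

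The Poho\v zaev function $Z=r^n(u'^2-\sigma u^2+G(u^2))+(n-2)r^{n-1}uu'$ satisfies $Z(0)=0$ and
\[
r^{1-n}Z'=nG(u^2)-(n-2)u^2H(u^2)-2\sigma u^2\le\Big(\frac n2-\frac{10(n-2)}{11}\Big)u^4<0 .
\]
If $\sigma>0$, then $Z(\infty)=0$ by exponential decay. If $\sigma=0$, then H\"older's inequality gives $r^{n-1}|u'|\le\int_0^ru^3t^{n-1}dt\le Cr^{n/4}$. Also $r^{n/4}u\to0$, because $u\in L^4$ is monotone. So $\liminf_{r\to\infty}Z\ge0$. Both conclusions contradict $Z'<0$.

\step{The case $n=4$.} Let $S$ be the best constant in $S\|\phi\|_4^2\le\|\nabla\phi\|_2^2$, and let $T=\sqrt8/(1+r^2)$. Then $-\Delta T=T^3$ and $\int T^4=S^2$. For every $\delta>0$ we have $\mu((1+\delta)T^2,\eps)\ge1$ if $\eps$ is small. The potentials $(1+\delta)\tau T(\sqrt\tau\,\cdot)^2$ with small $\tau$ thus show that
\begin{equation}\label{J0}
\limsup_{\lambda\to0}J(1,\lambda)\le S^2/2.
\end{equation}
For small $b$ choose $\eps\in(0,1]$ with $\mu((1+b^3)T^2,\eps)\ge1$. We take
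\[
\lambda_2=b^4\eps,\qquad\lambda_1\in[\lambda_2/b,\,Lb^2],\qquad N=\frac{U(0)^2}{\lambda_1},\qquad N_0=\frac12 .
\]
The number $L$ is chosen below, and then $b$ is taken small. At the left endpoint $(0,w_2)$ is minimal and has $N=0$.

For $b^3\le\tau\le Lb^2$ let $h^\tau=(1+b^3)\tau\,T(\sqrt{b\tau}\,\cdot)^2$. By scaling we have $\mu(bh^\tau,\lambda_2)\ge1$ and, for small $b$,
\[
\mu(h^\tau,\tau)\ge\mu(T(\sqrt b\,\cdot)^2,1)\ge1,\qquad\cG(h^\tau)\le\frac{S^2}{2b^2}+C\Big(b+\frac\tau{b^2}\Big).
\]
We use this once with $\tau=b^3$, together with \eqref{sub} and \eqref{J0}, and once with $\tau=\max\{\lambda_1,b^3\}$. As $b\to0$ we obtain
\[
m\le\frac{S^2}{2b^2}+\min\Big\{\frac{S^2}2,\frac{C\lambda_1}{b^2}\Big\}+o(1).
\]
On the other hand, $\mu(b\tilde h,\lambda_2)\ge1$ implies $\|\tilde h\|_2\ge S/b$. So $J_2\ge S^2/(2b^2)>J_1$, and $V\ne0$. The function $\hat h\ge H(V^2)$ of Proposition~\ref{Pgap}(i) satisfies $\cG(\hat h)\ge\frac{S^2}{2b^2}+\frac13\int H(V^2)^3$.

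Assume $N\le\frac12$. Since $\rho(0)>\lambda_1$, we have $V(0)^2\ge\rho(0)/2$. By Proposition~\ref{Pgap}(ii) and the concavity of $H$,
\begin{equation}\label{plateau}
H(V^2)\ge h(0)/8\qquad\text{for }r\le(bh(0))^{-1/2}.
\end{equation}
Therefore $\frac13\int H(V^2)^3\ge c_0h(0)/b^2\ge c_0\lambda_1/b^2$ with an absolute constant $c_0>0$. We arrive at
\begin{equation}\label{n4}
\frac{c_0\lambda_1}{b^2}+\frac12\|h-\hat h\|_2^2\le\min\Big\{\frac{S^2}2,\frac{C\lambda_1}{b^2}\Big\}+o(1).
\end{equation}
With $L=S^2/c_0$ this is false at the right endpoint, so $N>\frac12$ there.

Suppose that there are minimal solutions with $N=\frac12$ along a sequence $b\to0$. We may assume $\lambda_1/b^2\to L'\in[0,L]$. Since $U\ne0$, we have $\mu(h,\lambda_1)=1$. Testing with the first Dirichlet eigenfunction of the ball in \eqref{plateau} gives $h(0)/8\le\lambda_1+Cbh(0)$. Hence $h(0)\le C\lambda_1$.

Along a subsequence, $\lambda_1^{-1/2}(U,V)(\lambda_1^{-1/2}\cdot)$ therefore converges locally in $C^2$ to a pair $(u,V_0)$, where $V_0$ is constant and
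\[
-\Delta u=\big(u^2-(1-V_0^2)\big)u,\qquad u(0)^2=\tfrac12 .
\]
The rescaling $h\mapsto\lambda_1^{-1}h(\lambda_1^{-1/2}\cdot)$ preserves the $L^2(\R^4)$-norm. The rescaled $h$ converge to $u^2+V_0^2$. By \eqref{n4} and Proposition~\ref{Pgap}(ii), the rescaled $\hat h$ converge locally uniformly to a constant. By Fatou's lemma and Proposition~\ref{Pgap}(iii), Proposition~\ref{Plimit} applies with $f(z)=z$. It gives
\[
u\in L^4,\qquad-\Delta u\le u^3,\qquad\liminf\|h-\hat h\|_2^2\ge\int u^4 .
\]
For standard cut-off functions $\chi_R$ we have $\int|\nabla(\chi_Ru)|^2\le\int\chi_R^2u^4+\int|\nabla\chi_R|^2u^2$, and the last term tends to $0$ by H\"older's inequality. Sobolev's inequality then gives $\int u^4\ge S^2$. So \eqref{n4} yields
\[
c_0L'+S^2/2\le\min\{S^2/2,\,CL'\},
\]
which is false both for $L'>0$ and for $L'=0$.

\medskip
In all three cases Proposition~\ref{Pjump} provides two positive minimal solutions.\qed

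\section{Proof of Theorem \ref{T4}}

Let $k\ge k_0$ and $s_k=\sup\{s:\mu_k(s)<1\}$. By Proposition~\ref{Plim} we have $s_k<\alpha/\lambda_1$. Since $\mu_k$ is real analytic, $\mu_k-1$ changes sign at $s_k$, and Lemma~\ref{LA}(iv) provides the continuum. From $\mu_{k+1}(s_k)<\mu_k(s_k)=1$ we get $s_{k+1}>s_k$. Finally $s_k\to\alpha/\lambda_1$, because $\mu_k(s)\to0$ for every fixed $s$.\qed

\section{Proof of Corollary \ref{C1} and Corollary \ref{C2}}

For $n=1$ we have $\zeta=\sqrt2/\cosh x$. The positive function $\phi=(\cosh x)^{-\sqrt\omega}$ solves $-\phi''+\omega\phi=\frac12\sqrt\omega(1+\sqrt\omega)\zeta^2\phi$. Hence $\Lambda_1(\omega)=\frac12\sqrt\omega(1+\sqrt\omega)$, and Corollary~\ref{C1} follows from Theorem~\ref{T1}.

The components of a positive solution of \eqref{cubic} are, after a common translation, profiles \cite{BuS,Iko}. Put $c_1=\sqrt{\kappa_1}$, $c_2=\kappa/c_1$ and $c_3=(\kappa_2-c_2^2)^{1/2}>0$. Twice the energy of \eqref{cubic} is
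\[
\Phi(u,v)=\|u\|_{\lambda_1}^2+\|v\|_{\lambda_2}^2-\frac12\int(c_1u^2+c_2v^2)^2-\frac12\int(c_3v^2)^2 .
\]
We apply Proposition~\ref{Ppot} with $F(z)=z^2/2$ to both quartic terms. The two right-hand sides add up to $\int_0^\infty|B_r|(|W_u'|D_u+|W_v'|D_v)\,dr$. So Proposition~\ref{Pkin} gives \eqref{in1} with its equality case. Since $c_3>0$, the function $\Phi(\sqrt{t_1}\tilde u,\sqrt{t_2}\tilde v)$ is strictly concave in $(t_1,t_2)$, which gives \eqref{in2}. Corollary~\ref{C2} follows as before.\qed

\section{Open problems}

\begin{enumerate}
\item Theorem~\ref{T3} produces nonuniqueness only in particular parameter regimes. For $n\ge3$ we do not know for which parameters the positive solution is unique, nor whether all positive radial solutions lie on $\mathcal C_0$.
\item We have not determined the existence range of $(0,k)$-nodal solutions for $k\ge1$. The monotonicity in Theorem~\ref{T1}(i) does not extend to all $\mu_k$ and all $\omega$. Indeed, for $n=1$ one has $\mu_k(0^+)=\frac{2\beta}\alpha(\sqrt\omega+2k)^{-1}(\sqrt\omega+2k+1)^{-1}$ by \cite[Section~4]{Man}. For each $k\ge1$ there is $\omega>1$ for which this equals the limit $\frac\beta{\alpha\omega}$ at the other end of the interval.
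\item Does Corollary~\ref{C2} remain true for $\kappa>\sqrt{\kappa_1\kappa_2}$ and $\lambda_1\neq\lambda_2$? In that range the concavity behind \eqref{in2} is lost.
\end{enumerate}

\section{Appendix}

We set up the bifurcation theory in all dimensions at once, following the idea in \cite{Man} of using exponential weights when $n=1$. Fix $\delta>0$ such that $9\delta^2$ is less than all frequencies under consideration. Let $X$ be the Banach space of continuous radial functions $\phi$ with $\sup e^{\delta r}|\phi|<\infty$. Let $\mathcal S$ be the closure in $X\times X\times(0,\alpha/\lambda_1)$ of the set of radial solutions of \eqref{sys} not lying on $\mathcal T_2$.

\begin{lem}\label{LA}
\begin{itemize}
\item[(i)] The radial solutions of \eqref{S} are the fixed points of a compact map on $X\times X$ which is real analytic jointly with the parameters.
\item[(ii)] The function $w_{a,\lambda}\in X$ is a nondegenerate radial solution and depends analytically on $(a,\lambda)$. The functions $\mu_k$ and $\nu_0$ are real analytic.
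\item[(iii)] Suppose that, for a radial solution, $1$ is the $k$-th eigenvalue of $\phi\mapsto(-\Delta+\lambda_2)^{-1}(bh\phi)$ on $H^1_r(\R^n)$, counting from $k=0$. Then for all nearby solutions $V$ either vanishes or has exactly $k$ zeros in $r>0$. The analogous statement holds for $U$.
\item[(iv)] If $\mu_k-1$ changes sign at $s_0$, then $(u_{s_0},0,s_0)\in\mathcal S$, and the nearby solutions off $\mathcal T_2$ are $(0,k)$-nodal. The component of $\mathcal S$ through this point is noncompact or contains a second point of $\mathcal T_2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On bounded subsets of $X\times X$ the right-hand sides of \eqref{S} are $O(e^{-3\delta r})$. The kernels of $(-\Delta+\lambda_i)^{-1}$ and their gradients are integrable against $e^{3\delta|x|}$. So compactness follows from the Arzel\`a--Ascoli theorem. Analyticity holds because $1+\rho$ is invertible in the algebra of bounded continuous functions.

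(iii) By Sturm--Liouville theory the eigenvalues are simple and the $k$-th eigenfunction has $k$ zeros. The eigenvalues depend continuously on $h$ and the parameters, and $V$, if nonzero, is an eigenfunction for the eigenvalue $1$.

(ii) Nondegeneracy is known, see \cite{BaS} and \cite[Proposition~2]{Man}. We recall the classical argument, which does not depend on $n$. Let $w=w_{a,\lambda}$, $W=W_w$ and $\Gamma=\Gamma_{a,\lambda}$. The linearized operator is $L=-\Delta-W-\Gamma(W)$. Being the only positive solution, $w$ minimizes the energy on the Nehari manifold \cite[Proposition~1]{Man}. So $L$ has exactly one negative eigenvalue, and a radial $\phi\ne0$ in its kernel would change sign exactly once, say at $r_0$.

From $Lw=-\Gamma(W)w$ and $L(rw')=2Ww$ we get $\int(W-t\Gamma(W))w\phi=0$ for all $t\in\R$. By concavity, $\Gamma-W\Gamma'\ge\Gamma(0)>0$, so $W/\Gamma(W)$ decreases strictly in $r$. Taking for $t$ its value at $r_0$ gives a contradiction. The remaining claims follow from the implicit function theorem, from (iii), from the uniqueness of $w_{a,\lambda}$ and from the simplicity of the eigenvalues.

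(iv) The linearization along $\mathcal T_2$ is diagonal. Its first block is invertible by (ii). Its second block is the identity minus the operator with the algebraically simple eigenvalues $\mu_j(s)$. By analyticity, $s_0$ is an isolated point of degeneracy, and the Leray--Schauder index changes sign there. The claim follows from Rabinowitz's global bifurcation theorem \cite{Rab}, \cite[Theorem~II.3.3]{Kie} and from (iii).
\end{proof}

\end{document}
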